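# Chiral orbits of a braided subfactor without diagonalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the modular invariant of a braided subfactor $N\subset M$. Evans showed that the $M$-$M$ sectors fall into $(ZZ^*)_{00}$ chiral orbits, which correspond to the ambichiral orbits of the opposite chiral system. We prove this by writing down a basis for the functions on the set of orbits. The proof uses only Frobenius reciprocity and naturality of the braiding. The same tools give Evans's formula for the sum of the dual canonical endomorphisms, and the decomposition of $ZZ^*$ with one summand for each orbit.

## 1. Introduction

### Setting

Let $N\subset M$ be a type III subfactor of finite index. Write $\iota$ for the inclusion, $\bar\iota$ for a conjugate, $\theta=\bar\iota\iota$ and $\gamma=\iota\bar\iota$. Let $\Delta={}_N\mathcal X_N$ be a finite braided system of endomorphisms of $N$, and let $\Sigma$ consist of the finite direct sums of its members. We assume $\theta\in\Sigma$. The subfactor need not be irreducible.

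The braiding is $\varepsilon^+(\lambda,\mu)\in\operatorname{Hom}(\lambda\mu,\mu\lambda)$, and $\varepsilon^-(\lambda,\mu)=\varepsilon^+(\mu,\lambda)^*$. It is *non-degenerate* if $\mathrm{id}$ is the only $\rho\in\Delta$ with $\varepsilon^+(\rho,\nu)=\varepsilon^-(\rho,\nu)$ for all $\nu$. Following [LR, BEK1], put
$$
\alpha^\pm_\lambda=\bar\iota^{\,-1}\circ\operatorname{Ad}\varepsilon^\pm(\lambda,\theta)\circ\lambda\circ\bar\iota,
\qquad
Z_{\lambda\mu}=\langle\alpha^+_\lambda,\alpha^-_\mu\rangle .
$$
Here $\langle\cdot,\cdot\rangle=\dim\operatorname{Hom}$, and the label $0$ means $\mathrm{id}$.

Let $\mathcal X$, $\mathcal X^\pm$ and $\mathcal Y$ be the sets of irreducible subsectors of the morphisms $\iota\nu\bar\iota$, $\alpha^\pm_\nu$ and $\iota\nu$ respectively, where $\nu\in\Sigma$. Put $\mathcal X^0=\mathcal X^+\cap\mathcal X^-$. The orbit of $\beta\in\mathcal X$ under a subsystem consists of the irreducible subsectors of the products $\tau\beta$ with $\tau$ in that subsystem.

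### Results

The main result of Evans's paper [E], stated there as Lemmas 4.1 and 4.2 for non-degenerate braidings, is the following.

**Theorem 1.**

(a) *The number of $\mathcal X^+$-orbits in $\mathcal X$ is $\sum_\rho Z_{0\rho}^2=(ZZ^*)_{00}$. The number of $\mathcal X^-$-orbits is $\sum_\rho Z_{\rho0}^2=(Z^*Z)_{00}$.*

(b) *Suppose the braiding is non-degenerate. Then every $\mathcal X^\pm$-orbit meets $\mathcal X^\mp$, and the intersections are exactly the $\mathcal X^0$-orbits in $\mathcal X^\mp$. Hence $\mathcal X^\pm$ consists of $\sum_\rho\langle\mathrm{id},\alpha^\pm_\rho\rangle^2$ orbits of $\mathcal X^0$.*

We also prove the "curious identity" [E, Prop. 3.3].

**Theorem 2.** *If the braiding is non-degenerate, then*
$$
\bigoplus_{c\in\mathcal Y}[\bar cc]=\bigoplus_{\lambda,\mu\in\Delta}Z_{\lambda\mu}[\lambda\bar\mu].
$$

Finally, we prove the decomposition that [E] predicts and checks in examples. Each orbit $O$ spans an indecomposable module category over $\Sigma$. It therefore has its own coupling matrix $Z^O$, with $Z^O_{00}=1$ (see §6).

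**Theorem 3.** *We have $ZZ^*=\sum_OZ^O$, summed over the $\mathcal X^+$-orbits in $\mathcal X$.*

Reversing the braiding exchanges $+$ with $-$ and $Z$ with $Z^*$. So it is enough to treat one sign throughout.

### Previous proofs

Evans proves Theorem 1 from the Perron–Frobenius theorem and two substantial results of Böckenhauer, Evans and Kawahigashi. These are the fact that $\mathcal X^+$ and $\mathcal X^-$ generate $\mathcal X$ [BEK1], and the diagonalisation of the induced fusion matrices [BEK2, Thm. 4.16], which rests on Ocneanu's double triangle algebra. His proof of Theorem 2 uses that diagonalisation, the Verlinde formula and $SZ=ZS$.

Theorems 1(a) and 3 also follow from multiplicativity of coupling matrices. Fuchs, Runkel and Schweigert proved this with three-dimensional topological field theory [FRS, Prop. 5.3]. Evans and Pinto [EP] used braided products of Q-systems to complete the programme of [E]. Versions without non-degeneracy use local induction functors [FFRS] or, most recently, relative tensor products of module categories and a comparison of adjoint functors [CN, §2.1].

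Theorem 2 also follows from Kong and Runkel's description of the full centre [KR, §4]. King and Hardiman [KH] recently reproved the diagonalisation needed for it, using the tube category and the factorisation of the Drinfeld centre of a modular category.

### What is new

The statements are known, and the contribution is the proofs. The orbit count reduces to three short computations showing that the operators
$$
\gamma(t)\,\varepsilon^-(\rho,\theta)\,s,\qquad s\in\operatorname{Hom}(\mathrm{id},\alpha^-_\rho),\quad t\in\operatorname{Hom}(\alpha^-_\rho,\mathrm{id}),
$$
give a basis for the functions on the orbits. The generating property then follows directly from the definition of non-degeneracy.

We use no $S$-matrix, modular invariance or Perron–Frobenius theory. We also need none of the auxiliary algebras, centres or tensor products mentioned above. Theorem 1 is proved in §§2–4. Sections 5 and 6 concern only the other two theorems.

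The model for our basis is the classical basis of matrix coefficients on a double coset space $H\backslash G/H$. Similar bilinear expressions describe the centre of a braided product of local extensions in [BKLR].

## 2. Tools

We omit $\iota$ when it is applied to an element of $N$. The letters $\nu,\nu',\kappa$ range over $\Sigma$, and $\rho$ ranges over $\Delta$ in sums. Put
$$\gamma_\nu=\iota\nu\bar\iota .$$

We use the formal properties of induction [BE, BEK1]. We have $\alpha^\pm_\nu\iota=\iota\nu$ and $\alpha^\pm_{\nu\kappa}=\alpha^\pm_\nu\alpha^\pm_\kappa$, and induction preserves direct sums, conjugates and dimensions. In particular $\alpha^\pm_\nu\gamma_\kappa=\gamma_{\nu\kappa}$. By definition, $\varepsilon^\pm(\rho,\theta)\in\operatorname{Hom}(\rho\bar\iota,\bar\iota\alpha^\pm_\rho)$.

**Braiding.** For all arguments in $\Sigma$,
$$
\varepsilon^\pm(\rho,\mu\nu)=\mu(\varepsilon^\pm(\rho,\nu))\,\varepsilon^\pm(\rho,\mu),\qquad
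\varepsilon^\pm(\mu\nu,\rho)=\varepsilon^\pm(\mu,\rho)\,\mu(\varepsilon^\pm(\nu,\rho)).
\tag{1}
$$
For $g\in\operatorname{Hom}(\iota\mu,\iota\nu)$ we have the two equivalent identities
$$
g\,\varepsilon^\pm(\rho,\mu)=\varepsilon^\pm(\rho,\nu)\,\alpha^\pm_\rho(g),\qquad
\alpha^\pm_\rho(g)\,\varepsilon^\mp(\mu,\rho)=\varepsilon^\mp(\nu,\rho)\,g.
\tag{2}
$$
Indeed, apply $\bar\iota$ to the first and multiply on the right by $\varepsilon^\pm(\rho,\theta)$. It becomes ordinary naturality of the braiding for $\bar\iota(g)\in\operatorname{Hom}(\theta\mu,\theta\nu)$.

**Natural families.** A natural transformation between linear functors on a semisimple category amounts to an arbitrary choice of components at the irreducible objects. Moreover, a natural family on any collection of objects containing all irreducibles as summands extends uniquely to the whole category. We use this for the collections $\{\gamma_\nu\}$ and $\{\iota\nu\}$.

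For example, the unitaries $\varepsilon^\pm(\rho,\nu\theta)\in\operatorname{Hom}(\alpha^\pm_\rho\gamma_\nu,\gamma_\nu\alpha^\pm_\rho)$ are natural by (2), because $\operatorname{Hom}(\gamma_\nu,\gamma_{\nu'})\subset\operatorname{Hom}(\iota\nu\theta,\iota\nu'\theta)$. This gives the familiar relation
$$
[\alpha^\pm_\rho][\beta]=[\beta][\alpha^\pm_\rho]\qquad(\beta\in\mathcal X).
\tag{3}
$$
In particular, left and right chiral orbits coincide.

**Frobenius reciprocity.** We use it in the following form.

**Lemma 4.** *Let $a,a':N\to A$ and $b,b':B\to N$ be morphisms of finite index, where $A,B\in\{N,M\}$ and $\bar a'a\in\Sigma$. Then*
$$
\bigoplus_{\rho\in\Delta}\operatorname{Hom}(\rho b,b')\otimes\operatorname{Hom}(a,a'\rho)\longrightarrow\operatorname{Hom}(ab,a'b'),\qquad t\otimes s\mapsto a'(t)\,s,
$$
*is bijective.*

*Proof.* Let $r\in\operatorname{Hom}(\mathrm{id},\bar a'a')$ come from the conjugate equations. The Frobenius map $x\mapsto\tilde x=r^*\bar a'(x)$ identifies $\operatorname{Hom}(ab,a'b')$ with $\operatorname{Hom}(\bar a'ab,b')$, and $\operatorname{Hom}(a,a'\rho)$ with $\operatorname{Hom}(\bar a'a,\rho)$. It sends $a'(t)s$ to $t\tilde s$. The claim now follows by decomposing $\bar a'a$ into irreducibles. ∎

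## 3. Counting the orbits: proof of Theorem 1(a)

A function $f:\mathcal X\to\mathbb C$ is the same as a natural family $f_\beta\in\operatorname{End}(\beta)$, where $f_\beta$ acts on each irreducible summand $\beta'$ as the scalar $f(\beta')$.

The function is constant on $\mathcal X^\pm$-orbits exactly when $f_{\alpha^\pm_\nu\beta}=\alpha^\pm_\nu(f_\beta)$ for all $\nu$ and $\beta$. Both sides are natural in $\beta$, so it suffices to take $\beta=\gamma_\kappa$. The condition is then equivalent to
$$
f_{\gamma_\nu}=\alpha^\pm_\nu(f_\gamma)\quad\text{for all }\nu.
\tag{4}
$$
Thus $f\mapsto f_\gamma$ identifies the functions on the set of $\mathcal X^+$-orbits with
$$
W=\{F\in\operatorname{End}(\gamma):\ g\,\alpha^+_\nu(F)=\alpha^+_{\nu'}(F)\,g\ \text{ for all }\nu,\nu'\text{ and }g\in\operatorname{Hom}(\gamma_\nu,\gamma_{\nu'})\}.
$$
Theorem 1(a) follows by taking dimensions in the next proposition.

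**Proposition 5.** *Put $u_\rho=\varepsilon^-(\rho,\theta)$. The following map is an isomorphism:*
$$
\Phi:\bigoplus_{\rho\in\Delta}\operatorname{Hom}(\alpha^-_\rho,\mathrm{id})\otimes\operatorname{Hom}(\mathrm{id},\alpha^-_\rho)\to W,\qquad t\otimes s\mapsto\gamma(t)\,u_\rho\,s .
$$

*Proof. Injectivity.* By Lemma 4, the map $t\otimes s\mapsto tu_\rho s$ is a bijection
$$
\bigoplus_\rho\operatorname{Hom}(\bar\iota\alpha^-_\rho,\bar\iota)\otimes\operatorname{Hom}(\iota,\iota\rho)\to\operatorname{End}(\gamma).
\tag{5}
$$
The map $\Phi$ is its composite with the injection $t\otimes s\mapsto\bar\iota(t)\otimes s$.

*The image lies in $W$.* For $t,s$ as in (5), equation (2) gives $\alpha^+_\nu(s)=\varepsilon^-(\rho,\nu)s$. So by (1),
$$
\alpha^+_\nu(tu_\rho s)=\nu(t)\,\varepsilon^-(\rho,\nu\theta)\,s.
\tag{6}
$$
Now let $F=\Phi(t\otimes s)$ and $g\in\operatorname{Hom}(\gamma_\nu,\gamma_{\nu'})$. Move $g$ through the three factors, using (2) for the middle one:
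$$
g\,\alpha^+_\nu(F)=g\,\gamma_\nu(t)\,\varepsilon^-(\rho,\nu\theta)\,s
=\gamma_{\nu'}(t)\,\varepsilon^-(\rho,\nu'\theta)\,\alpha^-_\rho(g)\,s
=\alpha^+_{\nu'}(F)\,g .
$$

*Surjectivity.* Choose an isometry $v\in\operatorname{Hom}(\mathrm{id}_M,\gamma)$. Then $V=\gamma^2(v)v$ is an isometry from $\gamma$ to $\gamma^3=\gamma_{\theta^2}$. So every $F\in W$ satisfies
$$F=V^*\alpha^+_{\theta^2}(F)V.$$
Expand the $F$ on the right by (5). By (6), a term $tu_\rho s$ contributes
$$
\begin{aligned}
v^*\gamma^2(v^*t)\,\varepsilon^-(\rho,\theta^3)\,s\,\gamma^2(v)\,v
&=v^*\gamma^2(v^*tv)\,\varepsilon^-(\rho,\theta^2)\,s\,v\\
&=\gamma(v^*tv)\;u_\rho\;\alpha^-_\rho(v)^*s\,v .
\end{aligned}
\tag{7}
$$
The first step moves $\gamma^2(v)\in\operatorname{Hom}(\theta^2,\theta^3)\subset N$ to the left. The second moves $v^*\in\operatorname{Hom}(\iota\theta^2,\iota\theta)$ to the right. Both use (2).

Since $t\in\operatorname{Hom}(\gamma\alpha^-_\rho,\gamma)$ and $s\in\operatorname{Hom}(\gamma,\alpha^-_\rho\gamma)$, we have
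$$v^*tv\in\operatorname{Hom}(\alpha^-_\rho,\mathrm{id}),\qquad \alpha^-_\rho(v)^*sv\in\operatorname{Hom}(\mathrm{id},\alpha^-_\rho).$$
So (7) lies in the image of $\Phi$. ∎

## 4. Non-degeneracy: proof of Theorem 1(b)

Non-degeneracy enters our proofs only through the following lemma.

**Lemma 6.** *Let the braiding be non-degenerate. In the setting of Lemma 4, take finitely many $t_i\in\operatorname{Hom}(\rho_ib,b')$ and $s_i\in\operatorname{Hom}(a,a'\rho_i)$, with $\rho_i\in\Delta$. Assume that the $s_i$ with a given $\rho_i$ are linearly independent. If*
$$
\sum_ia'\big(\nu(t_i)\,\varepsilon^+(\rho_i,\nu)\big)s_i=\sum_ia'\big(\nu(t_i)\,\varepsilon^-(\rho_i,\nu)\big)s_i\quad\text{for all }\nu,
$$
*then $t_i=0$ whenever $\rho_i\ne\mathrm{id}$.*

*Proof.* Fix $i$ and put $D=\varepsilon^+(\rho_i,\nu)-\varepsilon^-(\rho_i,\nu)$. Lemma 4, applied to $\nu b$ and $\nu b'$, gives $\nu(t_i)D=0$.

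Suppose $t_i\neq0$. Its Frobenius transform is $\hat t=t_i\rho_i(r)\in\operatorname{Hom}(\rho_i,b'\bar b)$, where $r\in\operatorname{Hom}(\mathrm{id},b\bar b)$ comes from the conjugate equations. As $\rho_i$ is irreducible, $\hat t$ is a nonzero multiple of an isometry. But $\nu(\hat t)D=\nu(t_i)D\,\rho_i\nu(r)=0$. So $D=0$ for every $\nu$, and $\rho_i=\mathrm{id}$. ∎

*Proof of Theorem 1(b).* Let $f$ be the indicator function of the set of irreducible subsectors of the products $\alpha^+_\lambda\alpha^-_\mu$. By (3), it is constant on the orbits of both signs. Hence $\alpha^+_\nu(f_\gamma)=\alpha^-_\nu(f_\gamma)$ by (4).

By Proposition 5, write $f_\gamma=\sum_i\gamma(t_i)u_{\rho_i}s_i$, where the $s_i$ run through bases of the spaces $\operatorname{Hom}(\mathrm{id},\alpha^-_\rho)$. Since $\alpha^\pm_\nu(s_i)=\varepsilon^\mp(\rho_i,\nu)s_i$, Lemma 6 applies to the coefficients $\gamma(t_i)u_{\rho_i}$. Only the term $\rho=\mathrm{id}$ survives, so $f_\gamma$ is a scalar. By (4), $f$ is constant, and therefore $f=1$.

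Thus every $\beta\in\mathcal X$ is contained in some $\alpha^+_\lambda\alpha^-_\mu$, so its $\mathcal X^+$-orbit meets $\mathcal X^-$.

The last step is as in [E]. Suppose $\beta_1,\beta_2\in\mathcal X^-$ and $\beta_2\prec\tau\beta_1$ with $\tau\in\mathcal X^+$. Then $\tau\prec\beta_2\bar\beta_1$, so $\tau\in\mathcal X^0$. Hence two members of $\mathcal X^-$ lie in the same $\mathcal X^+$-orbit exactly when they lie in the same $\mathcal X^0$-orbit. The count follows from (a). ∎

## 5. Proof of Theorem 2

We show that the right side is contained in the left, and then compare dimensions.

For each pair $\lambda,\mu\in\Delta$, choose a basis of $\operatorname{Hom}(\mathrm{id},\alpha^+_\lambda\alpha^-_\mu)$. This space has dimension $Z_{\lambda\bar\mu}$. List all the basis vectors as $s_j$, with labels $(\lambda_j,\mu_j)$. Form $X=\bigoplus_j\lambda_j\mu_j$ using isometries $w_j\in N$. Then $[X]$ is the right side of Theorem 2. Put
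$$
e_j(\nu)=\varepsilon^+(\lambda_j,\nu)\,\lambda_j(\varepsilon^-(\mu_j,\nu)),\qquad
e(\nu)=\sum_j\nu(w_j)e_j(\nu)w_j^*,\qquad s=\sum_jw_js_j .
$$
Then $e(\nu)\in\operatorname{Hom}(X\nu,\nu X)$ is unitary and $s\in\operatorname{Hom}(\iota,\iota X)$. Moreover,
$$
e(\nu\nu')=\nu(e(\nu'))\,e(\nu),\qquad
g\,e(\nu)s=e(\nu')s\,g\quad\text{for }g\in\operatorname{Hom}(\iota\nu,\iota\nu').
\tag{8}
$$
The first identity follows from (1). For the second, two uses of (2) give $g\,e_j(\nu)=e_j(\nu')\,\alpha^+_{\lambda_j}\alpha^-_{\mu_j}(g)$, and we have $\alpha^+_{\lambda_j}\alpha^-_{\mu_j}(g)s_j=s_jg$.

**Step 1. If $t\in N$ and $\nu(t)e(\nu)s=0$ for all $\nu$, then $t=0$.**

These elements $t$ form a $\sigma$-weakly closed left ideal $NP$, where $P$ is a projection. The ideal is stable under right multiplication by $X(N)$, so $P\in\operatorname{End}(X)$.

By (8), the ideal is also stable under $t\mapsto\nu(t)e(\nu)$. Hence $e(\nu)^*\nu(P)e(\nu)\le P$. These two projections cut out subobjects of $X\nu$ of the same dimension, so they are equal.

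Fix $j,k$, write $(\lambda,\mu)$ and $(\lambda',\mu')$ for their labels, and put $P_{kj}=w_k^*Pw_j\in\operatorname{Hom}(\lambda\mu,\lambda'\mu')$. We have just shown that $\nu(P_{kj})e_j(\nu)=e_k(\nu)P_{kj}$, that is,
$$
\varepsilon^+(\lambda',\nu)^*\,\nu(P_{kj})\,\varepsilon^+(\lambda,\nu)
=\lambda'(\varepsilon^-(\mu',\nu))\,P_{kj}\,\lambda(\varepsilon^-(\mu,\nu))^* .
$$
By Lemma 4, write $P_{kj}=\sum_i\lambda'(t_i)q_i$, where the $q_i$ run through bases of the spaces $\operatorname{Hom}(\lambda,\lambda'\rho)$. By (1) and naturality, the last equation becomes
$$
\sum_i\lambda'\big(\nu(t_i)\varepsilon^+(\rho_i,\nu)\big)q_i=\sum_i\lambda'\big(\nu(t_i)\varepsilon^-(\rho_i,\nu)\big)q_i .
$$
By Lemma 6, only $\rho=\mathrm{id}$ contributes. So $P_{kj}$ is a scalar, and it vanishes unless $j$ and $k$ have the same labels. (This is a form of the full faithfulness argument in Müger's factorisation theorem [M].)

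Finally, $\sum_jP_{kj}s_j=w_k^*Ps=0$. The $s_j$ with given labels are linearly independent, so $P=0$.

**Step 2. The sector $[X]$ is contained in $\bigoplus_c[\bar cc]$.**

Let $t\in\operatorname{Hom}(X,\kappa)$. By (8), the operators $\nu(t)e(\nu)s\in\operatorname{Hom}(\iota\nu,\iota\nu\kappa)$ form a natural family on $\{\iota\nu\}$. (This is a form of the bulk-to-boundary map; compare [KR].) By Step 1, the family determines $t$.

The space of all such natural families is $\bigoplus_{c\in\mathcal Y}\operatorname{Hom}(c,c\kappa)$. Therefore $\langle X,\kappa\rangle\le\sum_c\langle\bar cc,\kappa\rangle$ for every $\kappa$.

**Step 3. We have $d_X\ge\sum_cd_c^2$, where $d$ denotes the statistical dimension.**

Put $\omega=\sum_{\lambda\in\Delta}d_\lambda^2$. Sum $d_cd_\lambda\langle c,\iota\lambda\rangle$ over $c\in\mathcal Y$ and $\lambda\in\Delta$ in both orders. Do the same with $d_cd_\beta\langle c,\beta\iota\rangle$ for $\beta\in\mathcal X$. This gives
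$$\sum_cd_c^2=\omega=\sum_\beta d_\beta^2.$$

Give the complexified fusion ring of $\mathcal X$ the inner product in which $\mathcal X$ is orthonormal. The element $R=\sum_\lambda d_\lambda[\lambda]$ is self-conjugate and satisfies $[\nu]R=d_\nu R$, so $R^2=\omega R$. Hence multiplication by $\omega^{-1}\sum_\lambda d_\lambda[\alpha^\pm_\lambda]$ is an orthogonal projection $p^\pm$.

The projections $p^+$ and $p^-$ commute by (3). Both fix $\xi=\sum_\beta d_\beta[\beta]$, because $[\beta]\xi=d_\beta\xi$. By Cauchy–Schwarz,
$$
1=\langle p^+p^-[\mathrm{id}],\xi\rangle^2\le\|\xi\|^2\,\|p^+p^-[\mathrm{id}]\|^2
=\omega\,\langle p^+[\mathrm{id}],p^-[\mathrm{id}]\rangle
=\frac1\omega\sum_{\lambda,\mu}d_\lambda Z_{\lambda\mu}d_\mu=\frac{d_X}{\omega}.
$$
So the containment in Step 2 is an equality. ∎

## 6. Proof of Theorem 3

The direct sums of members of an $\mathcal X^+$-orbit $O$ form a module category over $\Sigma$, with $\nu\triangleright\beta=\alpha^+_\nu\beta$. Its coupling matrix, in the sense of Ostrik [O, §5], is defined as follows. The entry $Z^O_{\mu\lambda}$ is the dimension of the space of natural families $h_\beta\in\operatorname{Hom}(\alpha^+_\lambda\beta,\alpha^+_\mu\beta)$ on this category satisfying
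$$
\varepsilon^+(\mu,\nu)\,h_{\alpha^+_\nu\beta}=\alpha^+_\nu(h_\beta)\,\varepsilon^-(\lambda,\nu).
\tag{9}
$$
For $\lambda=\mu=\mathrm{id}$ these families are the constant functions on $O$, so $Z^O_{00}=1$.

The sum $\sum_OZ^O_{\mu\lambda}$ is the dimension of the same space with $\beta$ ranging over all direct sums from $\mathcal X$. By (1) and naturality, it suffices to impose (9) for $\beta=\gamma$.

Put $F_\nu=\varepsilon^+(\mu,\nu\theta)h_{\gamma_\nu}$ and $F=F_{\mathrm{id}}\in\operatorname{Hom}(\alpha^+_\lambda\gamma,\gamma\alpha^+_\mu)$. By (1) and (2), condition (9) and naturality of $h$ become, respectively,
$$
F_\nu=\alpha^+_\nu(F)\,\varepsilon^-(\lambda,\nu),\qquad
gF_\nu=F_{\nu'}\,\alpha^+_\lambda(g)\quad\text{for }g\in\operatorname{Hom}(\gamma_\nu,\gamma_{\nu'}).
$$
Let $W_{\lambda\mu}$ be the space of such $F$. We claim that $t\otimes s\mapsto\gamma(t)u_\rho s$ is an isomorphism
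$$
\bigoplus_\rho\operatorname{Hom}(\alpha^-_\rho,\alpha^+_\mu)\otimes\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\rho)\to W_{\lambda\mu}.
\tag{10}
$$
The three steps are those of Proposition 5.

*Injectivity.* By Lemma 4, the map $t\otimes s\mapsto tu_\rho s$ is a bijection
$$\bigoplus_\rho\operatorname{Hom}(\bar\iota\alpha^-_\rho,\bar\iota\alpha^+_\mu)\otimes\operatorname{Hom}(\iota\lambda,\iota\rho)\to\operatorname{Hom}(\alpha^+_\lambda\gamma,\gamma\alpha^+_\mu),$$
and (10) is its composite with an injection.

*The image lies in $W_{\lambda\mu}$.* By (2), $\alpha^+_\nu(s)\varepsilon^-(\lambda,\nu)=\varepsilon^-(\rho,\nu)s$ for $s\in\operatorname{Hom}(\iota\lambda,\iota\rho)$. So $(tu_\rho s)_\nu$ is again the right side of (6). Moving $g$ through the three factors now ends with $\alpha^-_\rho(g)s=s\,\alpha^+_\lambda(g)$, which holds for $s$ as in (10).

*Surjectivity.* Every $F\in W_{\lambda\mu}$ equals $V^*F_{\theta^2}\,\alpha^+_\lambda(V)$. Since $s\,\lambda(\gamma^2(v))=\rho(\gamma^2(v))\,s$, the two moves in (7) turn a term $tu_\rho s$ into
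$$
\gamma(v^*tv)\;u_\rho\;\alpha^-_\rho(v)^*s\,\alpha^+_\lambda(v).
$$
Here $v^*tv\in\operatorname{Hom}(\alpha^-_\rho,\alpha^+_\mu)$ and $\alpha^-_\rho(v)^*s\,\alpha^+_\lambda(v)\in\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\rho)$, as required.

Taking dimensions in (10) gives $\sum_OZ^O_{\mu\lambda}=\sum_\rho Z_{\mu\rho}Z_{\lambda\rho}=(ZZ^*)_{\mu\lambda}$. ∎

For a non-degenerate braiding, the coupling matrix of any indecomposable unitary module category commutes with the modular matrices $S$ and $T$. See [BEK1, Thm. 5.7] and [FRS, Thm. 5.1], and [CN, §2.1] for this formulation. That theorem is not used in any proof above. It shows that the summands $Z^O$ are normalised modular invariants, one for each of the $(ZZ^*)_{00}$ orbits.

## References

[BE] J. Böckenhauer, D. E. Evans, *Modular invariants, graphs and α-induction for nets of subfactors I*, Commun. Math. Phys. 197 (1998).

[BEK1] J. Böckenhauer, D. E. Evans, Y. Kawahigashi, *On α-induction, chiral generators and modular invariants for subfactors*, Commun. Math. Phys. 208 (1999); arXiv:math/9904109.

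[BEK2] J. Böckenhauer, D. E. Evans, Y. Kawahigashi, *Chiral structure of modular invariants for subfactors*, Commun. Math. Phys. 210 (2000).

[BKLR] M. Bischoff, Y. Kawahigashi, R. Longo, K.-H. Rehren, *Phase boundaries in algebraic conformal QFT*, arXiv:1405.7863.

[CN] R. Chinburg, D. Nikshych, *Grothendieck rings of module categories: localizations, strata, and radicals*, arXiv:2610.07611.

[E] D. E. Evans, *Fusion rules of modular invariants*, Rev. Math. Phys. 14 (2002); arXiv:math/0204278.

[EP] D. E. Evans, P. R. Pinto, *Subfactor realisation of modular invariants*, Commun. Math. Phys. 237 (2003); arXiv:math/0309174.

[FFRS] J. Fröhlich, J. Fuchs, I. Runkel, C. Schweigert, *Correspondences of ribbon categories*, Adv. Math. 199 (2006); arXiv:math/0309465.

[FRS] J. Fuchs, I. Runkel, C. Schweigert, *TFT construction of RCFT correlators I: Partition functions*, Nucl. Phys. B 646 (2002); arXiv:hep-th/0204148.

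[KH] A. King, L. Hardiman, *Modular invariants and NIM-reps*, arXiv:2603.20545.

[KR] L. Kong, I. Runkel, *Morita classes of algebras in modular tensor categories*, Adv. Math. 219 (2008); arXiv:0708.1897.

[LR] R. Longo, K.-H. Rehren, *Nets of subfactors*, Rev. Math. Phys. 7 (1995).

[M] M. Müger, *From subfactors to categories and topology II*, J. Pure Appl. Algebra 180 (2003).

[O] V. Ostrik, *Module categories, weak Hopf algebras and modular invariants*, Transform. Groups 8 (2003); arXiv:math/0111139.
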